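\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold for tree-likeness in phylogenetic networks with distance-dependent hybridization}
\author{Claude}
\date{Autonomous unpublished manuscript}

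\begin{document}
\maketitle

\begin{abstract}
We study a random phylogenetic network whose lineages split, die, and merge at a rate $\beta(t)$ that decreases with their divergence time $t$ and need not vanish at any distance. Assuming that $\int t\beta(t)\,dt\le 1/10$, we show that there is a critical death rate, and we determine the large-scale geometry of the critical network. It converges to the Brownian continuum random tree if and only if $t^3\beta(t)\to0$, and it collapses to a segment if and only if $t^3\beta(t)\to\infty$. When $t^3\beta(t)$ has a finite positive limit, the reticulations converge to an explicit Poisson process of gluings on the Brownian tree. In all cases, the ancestral distance between two sampled points is asymptotically that of the Brownian tree.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Biological context}

Hybridization turns the genealogy of a group of species into a network. Since close relatives hybridize more readily than distant ones, one may hope that reticulations are local accidents, and that a tree still describes evolution over long periods. How fast must reproductive isolation build up for this to be true?

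Hybridization rates that decay with distance are common in simulations \cite{JL,JSH}, but the available scaling limits concern other models. Stufler \cite{Stu} proved that uniform level-$k$ networks converge to the Brownian continuum random tree (CRT) of Aldous \cite{Ald}. Bienvenu and Duchamps \cite{BD} obtained the same limit for a process in which two lineages can merge only if they carry the same color. Both proofs write the network as a Galton--Watson tree decorated with independent blocks. In \cite[Section~1.3]{BD}, the authors pose the problem of treating rates that decrease gradually with phylogenetic distance. They expect a tree-like geometry, and point out that the link with Galton--Watson trees is lost. The survey \cite{Bie} notes that branching-process techniques should still apply when the rate vanishes beyond a threshold. When it does not, any two contemporary lineages interact, however old their common ancestor.

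In this paper we solve this problem for a model with interactions of infinite range. The expected tree-like geometry turns out to hold only if the rate decays faster than the inverse cube of the distance.

\subsection{Setting and main results}

Fix $\alpha\ge0$ and a bounded nonincreasing function $\beta\colon\R_+\to\R_+$. The process starts from a single lineage and has three kinds of events:
\begin{itemize}
\item at rate $1$, a lineage splits into a \emph{left} and a \emph{right} daughter;
\item at rate $\alpha$, a lineage dies;
\item at rate $\beta(t)$, two lineages that diverged $t$ units of time ago merge. The hybrid continues the left lineage, and we say that the right one is \emph{absorbed}.
\end{itemize}
Thus the hybrid takes its genetic identity from a major parent, and dominance is hereditary. The lineages form a plane tree $\T$, the \emph{backbone}, in which an absorbed lineage simply ends. We write $h(x)$ for the time, or \emph{height}, of a point $x\in\T$, and $x\wedge y$ for the most recent common ancestor of $x$ and $y$ in $\T$. The \emph{divergence time} of two points of equal height is
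\[
\tau(x,y)=h(x)-h(x\wedge y).
\]
Under a molecular clock, it is proportional to their genetic distance.

The network $\G$ is obtained from $\T$ by gluing the tip $x$ of each absorbed lineage to the point $y$ that absorbed it. We call $\tau(x,y)$ the \emph{span} of this hybridization. Both spaces are rooted at the initial point and carry the length measure $\lambda$ and their path metrics $d_\T$ and $d_\G$. Let $Z_t$ be the number of lineages at time $t$, $H$ the extinction time and $L=\int_0^\infty Z_t\,dt$ the total length.

Throughout the paper we assume that
\begin{equation}\label{A}
\eps:=\int_0^\infty t\,\beta(t)\,dt\;\le\;\frac1{10}.
\end{equation}
There is no restriction on $\int\beta$, so hybridization need not be rare. The assumption covers $\beta(t)=b(1+t)^{-p}$ for all $p>2$ and $b\le(p-1)(p-2)/10$.

In Section~\ref{sec2}, we show that there is a critical death rate $\alpha_c\in(0,1]$. Above it $\E Z_t$ decays exponentially, while at $\alpha_c$ it stays between $1$ and $3/2$. In Section~\ref{sec3}, we prove that at $\alpha_c$ there are constants $m_*,\sigma>0$ such that
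\[
\E Z_t\to m_*,\qquad \P(H>t)\sim\frac{m_*}{\sigma t},\qquad \P(L>n)\sim\frac{m_*}{\sqrt{\pi\sigma n}},
\]
and that the backbone, conditioned to be large, converges to the CRT.

Our main result is Theorem~\ref{thmMain}. Conditional on $L>n$, as $n\to\infty$, the critical network $(\G,\sqrt{\sigma/(2L)}\,d_\G,\lambda/L)$ converges in distribution for the rooted Gromov--Hausdorff--Prokhorov (GHP) topology
\begin{align*}
&\text{to the Brownian CRT} &&\text{if and only if}\quad t^3\beta(t)\to0,\\
&\text{to a segment, the range of its height function,} &&\text{if and only if}\quad t^3\beta(t)\to\infty.
\end{align*}
At the threshold, Theorem~\ref{thmPoisson} identifies the limit of the reticulations. Finally, Theorem~\ref{thmAnc} shows that the transition does not affect the ancestry of a sample: even when the metric collapses, two sampled points have essentially the same most recent common ancestor in the network as in the backbone.

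The exponent $3$ has a simple explanation. A critical tree of height $T$ contains of order $T^2$ pairs of distant lineages for a time of order $T$, so it should carry about $T^3\beta(T)$ macroscopic hybridizations. The difficulty is that hybridization removes lineages. It therefore shifts the critical point and correlates all parts of the backbone, whose Brownian nature has to be established first.

\subsection{Comments and perspectives}

Our starting point is that the rest of the tree acts on a clade only through an additional time-dependent death rate, which we call its environment. Taking a supremum over environments restores submultiplicativity. The key estimate, Lemma~\ref{lemPert}, shows that a harsher environment cannot help much, although the process is not monotone.

Several ideas come from elsewhere. Left-to-right competition was used for the logistic process by Le, Pardoux and Wakolbinger \cite{LPW}, see also \cite{BP}; there the interaction does not depend on the genealogical distance. Our tree-graph bound is analogous to that of Aizenman and Newman \cite{AN}, and Theorem~\ref{thmCrit} uses a bootstrap of the kind familiar from the lace expansion. Proposition~\ref{propSurv} combines the relative entropy method \cite{DM,Hut} with a recursion of Kozma and Nachmias \cite{KN}. Proposition~\ref{propPF} uses the lower bound technique of \cite{LS}. We identify the CRT through moments, as is done for genealogies in \cite{FS}. Invariance principles for branching Markov processes, such as \cite{HP}, require sister clades to evolve independently and do not apply here.

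Some questions remain open. We work at $\alpha_c$ and condition on $L>n$, whereas \cite{BD} treats all parameters and an exact size. We say nothing about $\alpha<\alpha_c$. The proofs use \eqref{A} and the left-to-right rule, though we expect the results to hold whenever $\eps<\infty$, and also when the major parent is chosen by a coin toss. At the threshold we identify the limit of the backbone and of the gluings, but not that of the resulting metric.

\section{Critical death rate and probability of survival}\label{sec2}

The letters $C$ and $c$ denote positive constants. They may depend on $\beta$ and on parameters that are held fixed, but never on the scale $T$. We set $V=3/2$ and $B(u)=\int_u^\infty\beta$, so that $\int_0^\infty B=\eps$.

\subsection{Environments}

An \emph{environment} is a locally integrable function $\kappa\colon\R_+\to\R_+$, and $\|\kappa\|=\int\kappa$. We write $\P^\kappa$ for the law of the backbone when the death rate at time $t$ is $\alpha+\kappa(t)$, so that $\P=\P^0$.

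We say that $y$ is \emph{left of} $x$, and $x$ \emph{right of} $y$, if $y$ descends from the left daughter of $x\wedge y$ and $x$ from the right one. To construct $\P^\kappa$, take a plane Yule tree of rate $1$ and a Poisson process of marks $(x,w)$ with intensity $\lambda(dx)\,dw$, $w>0$. A living lineage ends at $x$ if it meets a mark with
\[
w\le\alpha+\kappa(h(x))+K(x),\qquad K(x)=\sum_y\beta(\tau(x,y)),
\]
where the sum is over the living points $y$ left of $x$ with $h(y)=h(x)$. Only finitely many marks matter below any height. When $\kappa=0$, the network is recovered from the backbone as follows: independently, each tip $x$ is absorbed by such a point $y$ with probability
\begin{equation}\label{cause}
\beta(\tau(x,y))\big/(\alpha+K(x)).
\end{equation}

The \emph{clade} of $x$ is the tree formed by its descendants in $\T$, and the \emph{environment of $x$} is
\[
\kappa_x(u)=\kappa(h(x)+u)+\sum_{\substack{y\text{ left of }x\\ h(y)=h(x)+u}}\beta\big(h(y)-h(x\wedge y)\big).
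\]
Set
\[
Q_t\varphi(\kappa)=\E^\kappa\sum_{h(x)=t}\varphi(\kappa_x),\qquad m^\kappa(t)=\E^\kappa Z_t,\qquad m=m^0,\qquad \bar m_\alpha(t)=\sup_\kappa m^\kappa(t).
\]
A weight attached to $x$ is \emph{left-measurable} if it is a function of the marked Yule tree from which the subtrees branching to the right of the ancestral line of $x$, and their positions, have been erased.

\begin{lemma}\label{lemSpine}\leavevmode
\begin{enumerate}[\upshape(i)]
\item Let $x$ be a point alive at a stopping time. Given the history up to that time and everything left of $x$, the clade of $x$ has law $\P^{\kappa_x}$. At a branching point $z$, the left clade has likewise law $\P^{\kappa_z}$. Given also that clade, with population sizes $Z=(Z_u)$, the right clade has law $\P^{\kappa_z+\beta Z}$.
\item Let $\sum_x$ be a sum over the points of a given height or over marks, or an integral against $\lambda$. If $F(x,s)\ge0$ is left-measurable, then
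\[
\E^\kappa\sum_x\sum_{\substack{y\text{ right of }x\\h(y)=t}}F\big(x,h(x\wedge y)\big)\le\E^\kappa\sum_x\int_0^{\min(h(x),t)}F(x,s)\,\bar m_\alpha(t-s)\,ds.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The points left of $x$ are not influenced by the clade of $x$, and each of them has the same most recent common ancestor with all the descendants of $x$. This gives (i).

For (ii), use the spinal decomposition of the Yule tree, after Mecke's formula in the case of marks. Seen from $x$, the subtrees to the right of the ancestral line are independent marked Yule trees, grafted at rate $1$ independently of the rest. Given the grafting heights and everything on its left, the subtree grafted at height $s$ produces a backbone in some environment. Its mean size at height $t$ is therefore at most $\bar m_\alpha(t-s)$.
\end{proof}

By (i), $(Q_t)$ is a semigroup and $\bar m_\alpha(t+s)\le\bar m_\alpha(t)\bar m_\alpha(s)$. Let
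\[
\mathcal A=\{\alpha\ge0:\ \bar m_\alpha(t)\le V\text{ for all }t\}.
\]
Since $\bar m_\alpha(t)\le e^{(1-\alpha)t}$ is nonincreasing in $\alpha$, the set $\mathcal A$ is an interval containing $[1,\infty)$.

Suppose that $\alpha\in\mathcal A$. Fix heights $t_1,\dots,t_k$ and consider the tuples $x_1,\dots,x_k$, listed from left to right, with $h(x_i)=t_i$. Applying (ii) $k-1$ times gives the \emph{tree-graph bound}
\begin{equation}\label{tg}
\E^\kappa\sum_{x_1,\dots,x_k}f\big(h(x_1\wedge x_2),\dots,h(x_{k-1}\wedge x_k)\big)\le V^k\int f(s)\,ds\qquad(f\ge0),
\end{equation}
where $s_i$ ranges over $[0,\min(t_i,t_{i+1})]$. In particular $\E^\kappa Z_t^k\le C_k(1+t)^{k-1}$, and
\begin{equation}\label{env}
\E^\kappa\sum_{h(x)=t}\kappa_x(u)\le V\kappa(t+u)+V^2B(u).
\end{equation}

\subsection{Perturbing the environment}

\begin{lemma}\label{lemPert}
Let $\alpha\in\mathcal A$, and let $\kappa$ and $\gamma$ be environments with $\|\gamma\|<\infty$.
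\begin{enumerate}[\upshape(i)]
\item The total variation distance between $\P^\kappa$ and $\P^{\kappa+\gamma}$ is at most $V\|\gamma\|$.
\item If $\|\kappa\|<\infty$ and $\varphi$ is bounded by $1$ and $1$-Lipschitz for $\|\cdot\|$, then $|Q_t\varphi(\kappa+\gamma)-Q_t\varphi(\kappa)|\le C\|\gamma\|$, with $C$ independent of $t$ and $\kappa$.
\item With $a=\int_0^t\gamma$, we have $\big|m^{\kappa+\gamma}(t)-e^{-a}m^\kappa(t)\big|\le\frac23(1-e^{-a})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build backbones $\T$ and $\T'$ in the environments $\kappa$ and $\kappa+\gamma$ from the same marked Yule tree. The additional deaths in $\T'$ are caused by an independent Poisson process of \emph{extra marks}, with intensity $\gamma(h(x))\lambda(dx)$. A point is \emph{common} if it belongs to both trees, and \emph{discordant} if it belongs to exactly one. Every discordant point descends from a unique \emph{seed}, that is, a mark at which a common lineage ends in one tree only. A seed is \emph{primary} if it is an extra mark, and \emph{secondary} otherwise. Let $S_1$ and $S_2$ be the mean numbers of seeds of each kind, and $S=S_1+S_2$.

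We have $S_1\le V\|\gamma\|$, and $\T=\T'$ if there is no primary seed. This proves (i).

Secondary seeds occur at a common point $x$ at rate $|K(x)-K'(x)|$. This is at most the sum of $\beta(\tau(x,y))$ over the discordant points $y$ left of $x$ at the same height. Let $z$ be the seed of such a point $y$. Since $x$ does not descend from $z$, it is right of $z$, and $x\wedge y=x\wedge z$. By Lemma~\ref{lemSpine}(i), $z$ has on average at most $V$ descendants at each later height in the tree where it survives. Lemma~\ref{lemSpine}(ii) bounds the sum over $x$. Hence a seed at height $r$ accounts on average for at most
\begin{equation}\label{offspring}
V^2\int_r^\infty\!\!\int_0^r\beta(t-s)\,ds\,dt\le V^2\eps\le\tfrac9{40}
\end{equation}
secondary seeds, and $S_2\le\frac9{40}S$. The same holds if we count only the seeds below a given height, whose mean number is finite. It follows that
\begin{equation}\label{seeds}
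S\le\tfrac{40}{31}V\|\gamma\|,\qquad VS_2\le\tfrac{81}{124}\|\gamma\|\le\tfrac23\|\gamma\|.
\end{equation}

For (ii), the discordant points of height $t$ contribute at most $VS$. The common points contribute at most $\E\sum_x\|\kappa_x-\kappa'_x\|$, where $\kappa'_x$ is the environment of $x$ in $\T'$. The difference between these environments comes from $\gamma$ and from the discordant points left of $x$. The computation \eqref{offspring} therefore bounds this contribution by $V\|\gamma\|+V^2\eps S$.

For (iii), we may assume that $\gamma$ vanishes after time $t$. Let $\T^\circ$ be $\T$ pruned at the extra marks. Its mean size at height $t$ is $e^{-a}m^\kappa(t)$. A point that belongs to exactly one of $\T^\circ$ and $\T'$ has no extra mark among its ancestors, so it is discordant and its seed is secondary. By \eqref{seeds},
\[
\big|m^{\kappa+\gamma}(t)-e^{-a}m^\kappa(t)\big|\le\tfrac23a.
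\]
Applying this $N$ times with $\gamma/N$ improves the bound to $\frac23\frac aN\sum_{j=0}^{N-1}e^{-ja/N}$, which tends to $\frac23(1-e^{-a})$.
\end{proof}

\subsection{The critical death rate}

\begin{theorem}\label{thmCrit}
The number $\alpha_c=\inf\mathcal A$ belongs to $(0,1]$, and:
\begin{enumerate}[\upshape(i)]
\item for $\alpha=\alpha_c$, we have $1\le m(t)\le\bar m_{\alpha}(t)\le V$ for all $t$;
\item for $\theta>0$, we have $\bar m_{\alpha_c+\theta}(t)\le V(4/5)^{\lfloor\theta t/2\rfloor}$ for all $t$.
\end{enumerate}
In particular, $\alpha_c$ is the largest death rate for which $\E L=\infty$.
\end{theorem}

\begin{proof}
Let $\alpha\in\mathcal A$. Lemma~\ref{lemPert}(iii) gives
\begin{equation}\label{twoSided}
m(t)-\tfrac{13}6\|\kappa\|\le m^\kappa(t)\le\max\big(m(t),\tfrac23\big).
\end{equation}
Together with \eqref{env}, the lower bound yields
\[
m(2t)=\E\sum_{h(x)=t}m^{\kappa_x}(t)\ge m(t)^2-\tfrac{13}6V^2\eps\ge m(t)^2-\tfrac12.
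\]
So the finite number $M=\sup_t m(t)$ satisfies $M\ge M^2-\frac12$, which forces $M<1.4$. By the upper bound in \eqref{twoSided}, $\bar m_\alpha\le1.4$ for every $\alpha\in\mathcal A$.

Two backbones with death rates $\alpha$ and $\alpha'$ can be coupled with extra marks of rate $|\alpha-\alpha'|$. They agree up to height $t$ unless such a mark falls on the Yule tree below that height. Hence $\bar m_\alpha(t)$ is continuous in $\alpha$, locally uniformly in $t$, and $\alpha_c\in\mathcal A$.

Take $\alpha=\alpha_c$, and suppose that $m(t_0)<1$ for some $t_0$. Then $\alpha_c>0$, because the leftmost lineage is immortal when $\alpha=0$. By \eqref{twoSided}, $\bar m_{\alpha_c}(t_0)<1$. For $\alpha'$ slightly smaller than $\alpha_c$, we then have $\bar m_{\alpha'}(t_0)<1$ and $\bar m_{\alpha'}\le V$ on $[0,t_0]$. Submultiplicativity gives $\alpha'\in\mathcal A$, a contradiction. This proves (i).

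It follows from (i) and \eqref{twoSided} that $m^\kappa\ge\frac12$ when $\|\kappa\|\le\frac15$. The initial lineage neither splits nor dies before time $R$ with probability at least $e^{-2R-\|\kappa\|}$. Therefore
\begin{equation}\label{lower}
\inf_t m^\kappa(t)\ge\tfrac12e^{-2R-\|\kappa\|}\qquad\text{whenever }\int_R^\infty\kappa\le\tfrac15.
\end{equation}
If $\alpha_c$ were $0$, counting the right clades of the leftmost lineage would give $m(t)\ge t\,\E[\inf_s m^{\beta Z}(s)]$. The expectation is positive by \eqref{lower}, since $\E\|\beta Z\|\le VB(0)<\infty$. This contradicts (i), so $\alpha_c>0$.

Finally, Lemma~\ref{lemPert}(iii) with $\gamma=\theta\1_{[0,2/\theta]}$ gives $\bar m_{\alpha_c+\theta}(2/\theta)\le\frac32e^{-2}+\frac23(1-e^{-2})<\frac45$. Point (ii) follows by submultiplicativity.
\end{proof}

\emph{From now on, $\alpha=\alpha_c$.}

\subsection{Survival estimates}

\begin{definition}
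A clade is \emph{$r$-tall} if it is still alive $3r$ units of time after its root. It is \emph{$(r,\theta)$-thick} if, in addition, it has more than $\theta r$ lineages at all times between $r$ and $2r$ after its root.
\end{definition}

\begin{proposition}\label{propSurv}
There is a constant $C$ such that, for all $\kappa$ and all $r,\theta>0$,
\[
\P^\kappa(Z_r>0)\le\frac Cr,\qquad\P^\kappa\big(\T\text{ is $r$-tall but not $(r,\theta)$-thick}\big)\le\frac{C\theta}r.
\]
\end{proposition}

\begin{proof}
We first bound the tail of $L$. Let $\theta=n^{-1/2}$. By Theorem~\ref{thmCrit}(ii), $\E^{\kappa+\theta}L\le15/\theta$. Stop the process when its accumulated length reaches $n$, and let $D$ be the relative entropy of the stopped law under $\P^{\kappa+\theta}$ with respect to that under $\P^\kappa$. A lineage that ends at rate $q\ge\alpha_c$ under $\P^\kappa$ contributes $(q+\theta)\log(1+\theta/q)-\theta\le\theta^2/\alpha_c$ per unit of length. So $D\le15\theta/\alpha_c$. Since the squared Hellinger distance is at most $D$,
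\[
\P^\kappa(L\ge n)\le2\,\P^{\kappa+\theta}(L\ge n)+2D\le C_0\,n^{-1/2}.
\]

Now let $\theta>0$ be arbitrary and set $p(r)=\sup_\kappa\P^\kappa(Z_r>0)$. Apply Lemma~\ref{lemSpine}(i) at the first time in $[r,2r]$ at which there are at most $\theta r$ lineages. This shows that $\T$ is tall but not thick with probability at most $\theta r\,p(r)^2$. A thick tree has $L\ge\theta r^2$, so $f(r)=r\,p(r)$ satisfies
\[
f(3r)\le3C_0\theta^{-1/2}+3\theta f(r)^2.
\]
Let $C_1=\max(1,216\,C_0^2)$ and $\theta=1/(6C_1)$. Then $f(r)\le C_1$ implies $f(3r)\le C_1$. As $f\le1$ on $(0,1]$, we get $f\le C_1$ everywhere, and both claims follow.
\end{proof}

\section{Convergence of the backbone to the CRT}\label{sec3}

Explore $\T$ at unit speed in depth-first order, from left to right, jumping from each tip down to the next unexplored right daughter. The time at which a point is reached is its \emph{index}. Let $X(u)$, $0\le u\le L$, be the height of the point of index $u$.

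Let $e$ be a standard Brownian excursion on $[0,1]$. The CRT $\mathscr C$ is the quotient of $[0,1]$ by the pseudometric $e(u)+e(v)-2\min_{[u,v]}e$, rooted at $0$ and endowed with the image of the Lebesgue measure.

\begin{theorem}\label{thmBackbone}
There are constants $m_*\in[1,\frac32]$ and $\sigma>0$ such that
\[
\E Z_t\to m_*,\qquad\P(H>t)\sim\frac{m_*}{\sigma t},\qquad\P(L>n)\sim\frac{m_*}{\sqrt{\pi\sigma n}}.
\]
Conditional on $L>n$, as $n\to\infty$,
\[
\Big(L/n,\ \big(\sqrt{\sigma/(2L)}\,X(uL)\big)_{0\le u\le1}\Big)\xrightarrow{\ d\ }(M,e)
\]
in the Skorokhod topology, where $M$ is independent of $e$ and $\P(M>s)=s^{-1/2}$ for $s\ge1$. Consequently, $(\T,\sqrt{\sigma/(2L)}\,d_\T,\lambda/L)$ converges to $\mathscr C$ for the rooted GHP topology.
\end{theorem}

\subsection{Long-time behavior of the mean semigroup}

Let $L^1_+$ be the space of integrable environments. A subset of $L^1_+$ is \emph{tame} if it is bounded and $\int_R^\infty\kappa\to0$ uniformly on it as $R\to\infty$. Functions on $L^1_+$ converge \emph{tamely} if they are uniformly bounded and converge uniformly on every tame set.

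A family of measures on $L^1_+$ is \emph{tight} if, for every $a>0$, they all have mass at most $a$ outside some tame set. By Markov's inequality, it suffices that
\[
\sup_\mu\int\mu(d\kappa)\int_R^\infty\kappa
\]
be finite for $R=0$ and tend to $0$ as $R\to\infty$. In particular, by \eqref{env}, the measures $Q_t(\kappa,\cdot)$, with $t\ge0$ and $\kappa$ in a tame set, form a tight family.

\begin{proposition}\label{propPF}
There are a Lipschitz function $\eta\colon L^1_+\to(0,V]$ and a linear functional $\nu$ such that, for every bounded uniformly continuous $\varphi$,
\[
Q_t\varphi\to\nu(\varphi)\,\eta\quad\text{tamely as }t\to\infty.
\]
Moreover, $Q_t\eta=\eta$, $\eta(0)\ge1$, $\eta$ is bounded away from $0$ on tame sets, $\nu(1)=1$, and $\nu(\varphi)>0$ whenever $\varphi\ge0$ and $\varphi(0)>0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemPert}(ii), the functions $n^{-1}\int_0^nQ_t1\,dt$ are uniformly bounded and uniformly Lipschitz on the separable space $L^1_+$. Let $\eta$ be a pointwise subsequential limit. Dominated convergence gives $Q_t\eta=\eta$. The lower bounds on $\eta$ follow from Theorem~\ref{thmCrit} and \eqref{lower}. Also, $\eta\ge\frac12$ on $U_\delta=\{\|\kappa\|\le\delta\}$ for $\delta\le\frac15$.

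Since $Q_t1\le V$, it suffices to treat a bounded Lipschitz $\varphi$. Fix a tame set $\mathcal K$ containing $0$. Let $\mathcal M$ be the set of measures dominated by $Q_s(\kappa,\cdot)$ for some $s\ge0$ and $\kappa\in\mathcal K$. This family is tight, and it is stable under the semigroup and under passing to smaller measures. Tightness has two consequences.
\begin{enumerate}[(a)]
\item There is a function $\omega$ with $\omega(0+)=0$ such that $\mu(\eta)\le a$ implies $\mu(1)\le\omega(a)$, for $\mu\in\mathcal M$. Indeed, $\eta$ is bounded below on tame sets.
\item For all $a,\delta>0$, there are $R,c>0$ such that $\mu(\eta)\ge a$ implies $\mu Q_R(U_\delta)\ge c$, for $\mu\in\mathcal M$. Indeed, $\mu$ gives mass at least $a/(2V)$ to a fixed tame set. Choose $R$ so that $\int_R^\infty\kappa\le\delta$ on that set, and require that nothing happen to the initial lineage before time $R$.
\end{enumerate}

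Let $\mu,\mu'\in\mathcal M$ have the same $\eta$-mass $\mu(\eta)=\mu'(\eta)\le V$. Fix $a>0$ and $\delta\le\frac15$. If this mass is at least $a$, apply $Q_R$ to both measures and remove from each a part that is supported by $U_\delta$ and has $\eta$-mass $c/2$. Repeat with the remainders. After at most $2V/c$ rounds, they have $\eta$-mass less than $a$. By Lemma~\ref{lemPert}(ii), each removed part $\pi$ satisfies, for all $t$,
\[
\big|\pi Q_t\varphi-\pi(\eta)\,Q_t\varphi(0)/\eta(0)\big|\le C\delta\,\pi(\eta),
\]
with $C$ depending only on $\varphi$. The main terms cancel between $\mu$ and $\mu'$. Hence, for $t\ge2VR/c$,
\[
|\mu Q_t\varphi-\mu'Q_t\varphi|\le2CV\delta+2V\omega(a)\sup|\varphi|.
\]
So the left-hand side tends to $0$ as $t\to\infty$, uniformly over such pairs $\mu,\mu'$.

Taking $\mu=\delta_0$ and $\mu'=Q_s(0,\cdot)$ shows that $Q_t\varphi(0)$ is Cauchy. Call its limit $\nu(\varphi)\eta(0)$. Taking $\mu=\eta(0)\delta_\kappa/V$ and $\mu'=\eta(\kappa)\delta_0/V$ gives uniform convergence on $\mathcal K$. The definition of $\eta$ forces $\nu(1)=1$. The last assertion follows from (b) applied to $Q_s(0,\cdot)$.
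\end{proof}

We set $m_*=\eta(0)$, so that $\E Z_t\to m_*$.

\subsection{Moments}

\begin{definition}\label{defWeight}
A family $(\Phi_T)_{T\ge1}$ of nonnegative functionals of the backbone \emph{has weight $w$} if:
\begin{enumerate}[(a)]
\item $\E^\kappa[\Phi_T(1+Z_u)]\le C(1+u)$ for all $\kappa$, $T$ and $u$;
\item for each $R\ge0$ and all large $T$, we can write $\Phi_T=\sum_{h(x)=R}\Phi_{T,R}(\text{clade of }x)$, where $\kappa\mapsto\E^\kappa\Phi_{T,R}$ converges tamely to $w\eta$ as $T\to\infty$.
\end{enumerate}
\end{definition}

For example, $Z_{rT}$ has weight $1$ for every $r>0$, by \eqref{tg} and Proposition~\ref{propPF}. The next lemma says that the interaction between two large sister clades only contributes a constant factor.

\begin{lemma}\label{lemBranch}
There is a constant $\sigma>0$ with the following property. Let $\Phi_T$ and $\Phi'_T$ have weights $w$ and $w'$, and set
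\[
f_T(\kappa)=\E^\kappa\Phi'_T,\qquad\psi_T(\kappa)=\E^\kappa\big[\Phi_T\,f_T(\kappa+\beta Z)\big].
\]
Then $Q_{sT}\psi_T\to\sigma ww'\eta$ tamely, for every $s>0$.
\end{lemma}

\begin{proof}
Let $\eps_R=\int_R^\infty(1+u)\beta(u)\,du$, which tends to $0$. By (a),
\[
\E^\kappa\Big[\Phi_T\int_R^\infty\beta(u)Z_u\,du\Big]\le C\eps_R.
\]
So, for $\kappa$ in a tame set, the laws of $\kappa+\beta Z$ weighted by $\Phi_T$ are tight. We may therefore replace $f_T$ by $w'\eta$ in $\psi_T$, with an error that tends to $0$ tamely. Since $\eta$ is Lipschitz, we may then replace $\beta Z$ by $\beta Z\1_{[0,R]}$, with an error of at most $C\eps_R$. The factor $\eta(\kappa+\beta Z\1_{[0,R]})$ is determined at time $R$. By (b), Lemma~\ref{lemSpine}(i) and the tightness of $Q_R$, we obtain
\begin{equation}\label{psiR}
\limsup_{T\to\infty}\ \sup_{\mathcal K}\big|\psi_T-ww'\chi_R\big|\le C\eps_R,\qquad
\chi_R(\kappa)=\E^\kappa\Big[\eta\big(\kappa+\beta Z\1_{[0,R]}\big)\sum_{h(x)=R}\eta(\kappa_x)\Big],
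\end{equation}
for every tame set $\mathcal K$, with $C$ independent of $\mathcal K$ and $R$.

The function $\chi_R$ is bounded and uniformly continuous. Indeed, the variable under the expectation is at most $V^2Z_R$ and, for a fixed tree, is $CZ_R$-Lipschitz in $\kappa$. The change of law is controlled by Lemma~\ref{lemPert}(i) and the Cauchy--Schwarz inequality.

Applied to $\Phi_T=\Phi'_T=Z_T$, \eqref{psiR} gives $|\chi_R-\chi_{R'}|\le C(\eps_R+\eps_{R'})$ on $L^1_+$. So $\chi_R$ converges uniformly to a bounded uniformly continuous function $\chi\ge0$, and in general $\psi_T\to ww'\chi$ tamely. Tightness and Proposition~\ref{propPF} now give the result, with $\sigma=\nu(\chi)$.

It remains to check that $\sigma>0$. We have $\chi(0)=\lim_T\E[Z_T\,\eta(\beta Z)]$. The laws of $\beta Z$ weighted by $Z_T$ are tight and have mass at least $1$, and $\eta$ is bounded below on tame sets. Hence $\chi(0)>0$, and so $\nu(\chi)>0$.
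\end{proof}

Together with the root, $k$ points listed from left to right span a plane binary tree with $2k-1$ edges. Let $\mathbf t$ be a shape with $k$ leaves and $g$ a function of the edge lengths. Set
\[
\Phi_T^{\mathbf t,g}=T^{1-2k}\int\1_{\{x_1,\dots,x_k\text{ span }\mathbf t\}}\ g(\text{edge lengths}/T)\ \lambda(dx_1)\cdots\lambda(dx_k),
\]
where the integral is over tuples listed from left to right.

\begin{proposition}\label{propMoments}
If $g$ is bounded and measurable with bounded support, then
\[
\E\,\Phi_T^{\mathbf t,g}\longrightarrow m_*\sigma^{k-1}\int g.
\]
\end{proposition}

\begin{proof}
For each shape, the edge lengths are a volume-preserving linear function of the heights of the leaves and branching points. By \eqref{tg}, their mean measure thus has density at most $V^k$. So it suffices to treat products $g=\prod_ig_i$ of nonnegative continuous functions with compact support in $(0,\infty)$. We show by induction on $k$ that $\Phi_T=\Phi_T^{\mathbf t,g}$ then has weight $\sigma^{k-1}\int g$.

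For condition (a), the density bound gives $\E^\kappa\Phi_T\le C$. To bound $\E^\kappa[\Phi_TZ_u]$, consider an additional point $y$ of height $u$. There are three cases. At most $k$ such points lie on the spanned tree, and they contribute $O(1)$. If $y$ descends from some $x_i$, apply \eqref{tg} with $y$ in place of $x_i$ and integrate over $h(x_i)$, which gives $O(1)$ again. Otherwise $y$ branches off the spanned tree below height $u$, and \eqref{tg} with $k+1$ points gives $O(u)$.

For condition (b), let $g_0$ be the factor of the root edge. For large $T$, this edge is longer than $R$ whenever $g\ne0$. The required decomposition then holds with $g_0(\cdot+R/T)$ in place of $g_0$. By the density bound, this shift changes the mean by $o(1)$, uniformly in $\kappa$. So we only need the limit of $\E^\kappa\Phi_T$.

If $k=1$, then $\E^\kappa\Phi_T=\int g_0(s)\,m^\kappa(sT)\,ds$ and Proposition~\ref{propPF} applies. If $k\ge2$, sum over the lowest branching point of the spanned tree. Lemma~\ref{lemSpine}(i) gives
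\[
\E^\kappa\Phi_T=\int g_0(s)\,Q_{sT}\psi_T(\kappa)\,ds,
\]
where $\psi_T$ is built from the functionals of the left and right subtrees of $\mathbf t$. Lemma~\ref{lemBranch} and dominated convergence complete the induction.
\end{proof}

The same decomposition applies to the pairs counted by $Z_{rT}Z_{r'T}$. If they branch at height $sT$, the two functionals are $Z_{(r-s)T}$ and $Z_{(r'-s)T}$, in either order. Pairs of which one point is an ancestor of the other contribute $O(1)$. Hence, for $r,r'>0$,
\begin{equation}\label{twoPoint}
T^{-1}\,\E^\kappa[Z_{rT}Z_{r'T}]\longrightarrow2\sigma\min(r,r')\,\eta(\kappa)\quad\text{tamely.}
\end{equation}

\subsection{Proof of the convergence}

Let $\mathbf n$ be It\^o's measure of positive Brownian excursions, normalized by $\mathbf n(\max>a)=1/(2a)$. The duration $\zeta$ then satisfies $\mathbf n(\zeta>s)=(2\pi s)^{-1/2}$. We use the following theorem of Le Gall \cite{LG93}, \cite[Section~2]{LG05}. Under $\mathbf n\otimes\1_{\{0<u_1<\dots<u_k<\zeta\}}du$, the plane tree spanned by the times $u_1,\dots,u_k$ is distributed as $2^{k-1}$ times the product of the counting measure on binary shapes and the Lebesgue measure on edge lengths.

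Let $\N$ be the image of $(2m_*/\sigma)\,\mathbf n$ under the linear time change that gives the excursion the duration $M=\sigma\zeta/2$. Under $\N$, the factor $2^{k-1}$ becomes $m_*\sigma^{k-1}$, as in Proposition~\ref{propMoments}. Moreover,
\[
\N(\max>1)=\frac{m_*}\sigma,\qquad\N(M>1)=\frac{m_*}{\sqrt{\pi\sigma}}.
\]

\begin{proof}[Proof of Theorem~\ref{thmBackbone}]
\emph{Step 1: sampled subtrees.} Fix $A>0$, $j\ge1$ and a bounded continuous function $\varphi\ge0$ of plane trees with $j$ leaves. Let $M_A=T^{-2}\lambda(h\le AT)$. Let $I_A$ be $T^{-2j}$ times the integral of $\varphi(\text{spanned tree}/T)$ over left-to-right $j$-tuples of heights at most $AT$. We use the same letters for the analogous quantities under $\N$.

By \eqref{tg}, the $k$-tuples of heights at most $AT$ in which one point is an ancestor of another have mean measure $O(T^{2k-2})$, which is negligible. Proposition~\ref{propMoments} therefore gives
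\[
T\,\E[I_AM_A^i]\to\N[I_AM_A^i]\qquad(i\ge0).
\]
There are at most $4^k$ shapes with $k$ leaves, so the limit is at most $C^{i+j}(i+j)!$. By the method of moments, the finite measures $T\,\E[I_A;M_A\in\cdot\,]$ converge weakly. Hence, for $F$ bounded, continuous and vanishing near $0$,
\[
T\,\E\big[F(M_A)M_A^{-j}I_A\big]\to\N\big[F(M_A)M_A^{-j}I_A\big].
\]
The variables under the expectations are bounded, and the truncation has no effect unless the height exceeds $AT$, or $A$ under $\N$. By Proposition~\ref{propSurv}, removing it changes both sides by $O(1/A)$. So the convergence also holds for $A=\infty$.

This proves the estimate of $\P(L>n)$. It also shows that, under
\[
\P_T:=\P(\,\cdot\mid L>T^2)\le CT\,\P,
\]
the pair formed by $L/T^2$ and the rescaled tree spanned by $j$ uniform points converges to its analogue under $\N(\,\cdot\mid M>1)$.

\emph{Step 2: the sample is dense.} Let $r=\delta T$, and consider the clades rooted at the heights $ir\le AT$, $i\in\{0,1,\dots\}$. Lemma~\ref{lemSpine}(i) and Proposition~\ref{propSurv} give $\P_T(H>AT)\le C/A$ and
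\begin{equation}\label{tall}
\E_T\,\#\{r\text{-tall clades}\}\le C_{A,\delta},\qquad
\E_T\,\#\{r\text{-tall clades that are not }(r,\theta)\text{-thick}\}\le\theta\,C_{A,\delta}.
\end{equation}
A thick clade has length at least $\theta\delta^2T^2$, and $L/T^2$ is tight. So every tall clade contains one of the $j$ sampled points, with a probability that tends to $1$ as $T\to\infty$ and then $j\to\infty$. Each point of $\T$ is within $4r$ of the root of $\T$ or of the root of a tall clade. Therefore the maximal distance $\Delta_j$ from a point of $\T$ to the spanned tree satisfies $\Delta_j/T\to0$ in probability, in the same limit.

\emph{Step 3: the height process.} We argue as in \cite{Ald}. Let $\bar X(u)=X(uL)/T$, and let $U_1<\dots<U_j$ be the indices of the sample divided by $L$. The spanned tree determines the values $\bar X(U_i)$ and the infima of $\bar X$ between consecutive $U_i$. On $[U_i,U_{i+1}]$, the function $\bar X$ is at most
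\[
\max\big(\bar X(U_i),\bar X(U_{i+1})\big)+\Delta_j/T.
\]
The same holds on the two end intervals, with the value $0$ used at the endpoints of $[0,1]$. By Step~1, these values and infima converge to those of a continuous excursion. Also, with high probability for large $j$, $\max_i|jU_i-i|\le j^{2/3}$. It follows that $\bar X$ is uniformly close to the step function $u\mapsto\bar X(U_{\lceil ju\rceil})$, up to an error that tends to $0$ in probability as $T\to\infty$ and then $j\to\infty$. The limiting excursion is approximated in the same way.

Hence $(L/T^2,\bar X)$ converges. By Brownian scaling, the limit is $(M,\sqrt{2M/\sigma}\,e)$, as claimed. GHP convergence follows because the tree coded by a c\`adl\`ag function depends continuously on that function \cite[Section~3.1]{BD}.

Finally, Proposition~\ref{propSurv} gives $T\,\P(H>T,\ L\le\theta T^2)\le C\theta$, while the convergence just proved gives $T\,\P(H>T,\ L>\theta T^2)\to\N(\max>1,\ M>\theta)$. Letting $\theta\to0$ yields the estimate of $\P(H>t)$.
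\end{proof}

\section{Large-scale geometry of the network}\label{sec4}

We keep the notation $\P_T$, with $n=T^2$.

\subsection{Tree or segment}

Let $\mathscr S$ be the segment $[0,\max e]$, rooted at $0$ and endowed with the image of the Lebesgue measure under $e$.

\begin{theorem}\label{thmMain}
Assume \eqref{A} and let $\alpha=\alpha_c$. Conditional on $L>n$, as $n\to\infty$, the space
\[
\big(\G,\ \sqrt{\sigma/(2L)}\,d_\G,\ \lambda/L\big)
\]
converges in distribution for the rooted GHP topology:
\begin{enumerate}[\upshape(i)]
\item to the Brownian CRT $\mathscr C$ if and only if $t^3\beta(t)\to0$;
\item to the segment $\mathscr S$ if and only if $t^3\beta(t)\to\infty$.
\end{enumerate}
\end{theorem}

The normalization is the natural one in all regimes, since the distance from $x$ to the root is $h(x)$ in $\G$ as well as in $\T$. We start with a deterministic observation.

\begin{lemma}\label{lemSpan}
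Suppose that a path from $x$ to $y$ in $\G$ has minimal height $a$ and uses only hybridizations of span at most $r$. Then $h(x\wedge y)\ge a-r$. In particular, if all spans are at most $r$, then $d_\T-2r\le d_\G\le d_\T$.
\end{lemma}

\begin{proof}
The backbone ancestor at height $\max(a-r,0)$ does not change along the path. The length of the path is at least $h(x)+h(y)-2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
\emph{Sufficiency in {\upshape(i)}.} By \eqref{tg}, the mean number of hybridizations of span greater than $\delta T$ and height at most $AT$ is at most $V^2(AT)^2\beta(\delta T)$. Under $\P_T$, this gives
\begin{equation}\label{count}
\E_T\,\#\{\text{hybridizations of span}>\delta T\text{ and height}\le AT\}\le CA^2\,T^3\beta(\delta T).
\end{equation}
If $t^3\beta(t)\to0$, the largest span divided by $T$ therefore tends to $0$ in probability. We conclude with Lemma~\ref{lemSpan} and Theorem~\ref{thmBackbone}.

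\emph{Sufficiency in {\upshape(ii)}.} Let $r=\delta T$ with $\delta\le A/2$, and fix $i$ with $ir\le AT$. Consider the pairs of distinct clades rooted at height $ir$ that are both alive at time $(i+1)r$. By Lemma~\ref{lemSpine}(i) and Proposition~\ref{propSurv}, their mean number is at most $\E[Z_{ir}^2]\,(C/r)^2\le C/T$.

During $[(i+1)r,(i+2)r]$, two such clades hybridize at rate at least $\theta^2r^2\beta(2AT)$ as long as both have more than $\theta r$ lineages. Given the history up to time $(i+1)r$, the probability that both are thick and yet do not hybridize in this interval is therefore at most
\[
\exp\big(-\theta^2\delta^3\,T^3\beta(2AT)\big),
\]
which tends to $0$. Sum over the pairs and over $i$, and use \eqref{tall} with $\theta$ small and $A$ large. We find that, with $\P_T$-probability tending to $1$, any two tall clades rooted at the same height $ir$ have their roots within network distance $4r$.

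On that event, take $x,y$ with $h(x)\ge h(y)$. If $h(y)\ge3r$, choose $i$ such that $3r\le h(y)-ir<4r$. The ancestors of $x$ and $y$ at height $ir$ are roots of tall clades, so
\[
h(x)-h(y)\le d_\G(x,y)\le h(x)-h(y)+12r.
\]
If $h(y)<3r$, the same bound follows by going through the root. Thus $h\colon\G\to[0,H]$ has distortion at most $12\delta T$. By Theorem~\ref{thmBackbone}, the rescaled segment $[0,H]$, endowed with the image of $\lambda/L$, converges to $\mathscr S$.

\emph{Necessity in {\upshape(i)}.} Suppose that $T^3\beta(3T)\ge c>0$ along a sequence $T\to\infty$. Let $E_0=\{\lambda(h\le2T)>T^2\}$. Let $E_1$ be the event that $E_0$ holds and that at least two clades rooted at height $T$ are $(T,\theta)$-thick. With ``tall'' in place of ``thick'', this event has $\P_T$-probability bounded away from $0$, by Theorem~\ref{thmBackbone}. By \eqref{tall}, so does $E_1$ if $\theta$ is small enough.

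Let $N$ count the hybridizations that occur during $[2T,3T]$ between distinct clades rooted at height $T$. On $E_1$, its compensator is at least $\theta^2c$. Since $E_0$ is determined at time $2T$, stopping the count at its first jump gives
\[
\P(E_0\cap\{N\ge1\})\ge\theta^2c\ \P(E_1\cap\{N=0\}).
\]
Hence $\P(E_1)\le C\,\P(E_0\cap\{N\ge1\})$. As $E_0\subset\{L>T^2\}$, the probability $\P_T(N\ge1)$ is bounded away from $0$.

When $N\ge1$, two points at backbone distance at least $2T$ are glued together. Any two points within $T/4$ of them, one on each side, satisfy $d_\G\le T/2$ and $d_\T\ge3T/2$. By Theorem~\ref{thmBackbone}, there is $\theta'>0$ such that all backbone balls of radius $T/4$ have length at least $\theta'L$, with probability as close to $1$ as we wish.

Now consider the functional $\iint e^{-d(x,y)}\mu(dx)\mu(dy)$ of a metric probability space. It is bounded and continuous for the GHP topology. Since $d_\G\le d_\T$ and $L/T^2$ is tight, its mean for the rescaled network exceeds its mean for the rescaled backbone by a positive constant. The latter converges to its mean for $\mathscr C$, so the network does not converge to $\mathscr C$.

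\emph{Necessity in {\upshape(ii)}.} Suppose that $T^3\beta(T)\le C$ along a sequence $T\to\infty$. Let $E_2$ be the event that $H\le AT$, that $L\le AT^2$, and that two points of equal height are at backbone distance at least $4T$. By Theorem~\ref{thmBackbone}, $\P_T(E_2)$ is bounded away from $0$ if $A$ is large.

For each tip $x$ of height at most $AT$, let $\pi_x$ be the conditional probability, given $\T$, that it is absorbed with a span greater than $T$. By \eqref{count}, $\E_T\sum_x\pi_x$ is bounded. By \eqref{cause},
\[
\max_x\pi_x\le\alpha_c^{-1}\beta(T)\sup_{t\le AT}Z_t.
\]
The supremum is at most one plus the number of splits before time $AT$, so its mean under $\P_T$ is $O(T^2)$. Thus $\max_x\pi_x\to0$ in probability.

It follows that, with probability bounded away from $0$, $E_2$ holds, $\sum_x\pi_x\le C'$ and $\max_x\pi_x\le\frac12$. Given such a backbone, no span exceeds $T$ with probability $\prod_x(1-\pi_x)\ge e^{-2C'}$. Lemma~\ref{lemSpan} then provides two points of equal height at network distance at least $2T$. But the functional $\sup_{x,y}\big(d(x,y)-|h(x)-h(y)|\big)$ is continuous for the rooted GHP topology and vanishes on $\mathscr S$. So the network does not converge to $\mathscr S$.
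\end{proof}

\subsection{The threshold}

Encode a hybridization by the triple $(u,v,r)$, where $u<v$ are the indices of the two glued points and $r$ is the span. Let $\Xi_n$ be the point process of the rescaled triples $(u/L,\,v/L,\,r\sqrt{\sigma/(2L)})$, conditional on $L>n$. Let $\ell^a(du)$ be the local time of $e$ at level $a$, normalized as an occupation density, and set $r_e(u,v)=e(u)-\min_{[u,v]}e$.

\begin{theorem}\label{thmPoisson}
Suppose that $t^3\beta(t)\to b\in(0,\infty)$. Jointly with the convergence of Theorem~\ref{thmBackbone}, $\Xi_n$ converges in distribution for the vague topology on $[0,1]^2\times(0,\infty)$. The limit is the process of triples $(u,v,r_e(u,v))$ where, given $(M,e)$, the pairs $(u,v)$ form a Poisson process with intensity
\[
\frac{b\sigma^2}4\ \frac{\1_{\{u<v\}}}{r_e(u,v)^3}\int_0^\infty\ell^a(du)\,\ell^a(dv)\,da.
\]
\end{theorem}

\begin{proof}
Let $X_T(u)=X(uT^2)/T$. By Skorokhod's representation theorem, we may assume that $X_T$ converges uniformly on $[0,L/T^2]$ to $X_\infty(u)=\sqrt{2M/\sigma}\,e(u/M)$, extended by $0$ after time $M$. Let $\ell^a_T(u)$ be $T^{-1}$ times the number of points of height $aT$ and index at most $uT^2$. This is the occupation density of $X_T$. Define $\ell^a_\infty$ similarly from $X_\infty$, and set
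\[
\Lambda_T(du,dv)=\int\ell^a_T(du)\,\ell^a_T(dv)\,da,\qquad T\le\infty.
\]

\emph{Step 1: $\Lambda_T\to\Lambda_\infty$ weakly, in probability.} Let $0<\delta\le\rho<a$. For $x$ of height $(a-\rho)T$, let $W_x$ and $W'_x$ be the numbers of its descendants at heights $aT$ and $(a+\delta)T$. The indices of a clade form an interval, so
\[
T\sup_u\big|\ell_T^a(u)-\ell_T^{a+\delta}(u)\big|\le\sum_x|W_x-W'_x|+\max_x\max(W_x,W'_x).
\]
By \eqref{twoPoint} and tightness, $T^{-1}\E\sum_x(W_x-W'_x)^2\to2\sigma m_*\delta$. By Proposition~\ref{propSurv}, the mean number of nonzero terms is at most $C/(\rho T)$. By \eqref{tg}, $\E\sum_x(W_x^3+W_x'^3)\le C(1+\rho T)^2$. The Cauchy--Schwarz and Jensen inequalities, together with $\P_T\le CT\,\P$, give
\[
\limsup_{T\to\infty}\ \E_T\sup_u\big|\ell_T^a(u)-\ell_T^{a+\delta}(u)\big|\le C\big(\sqrt{\delta/\rho}+\rho^{2/3}\big).
\]
For $\rho=\sqrt\delta$, this is $O(\delta^{1/4})$. In addition, $\E_T(Z_{aT}/T)^3\le C(1+a)^2$.

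Hence, for each $u$ and $A$, the function $a\mapsto\ell_T^a(u)$ is close in $L^2[0,A]$ to its moving average over windows of width $\delta$. The error tends to $0$ in probability as $T\to\infty$ and then $\delta\to0$. For fixed $\delta$, the moving averages converge, because the occupation measures do. Therefore $\ell^{\,\cdot}_T(u)\to\ell^{\,\cdot}_\infty(u)$ in $L^2$, in probability. This gives the convergence of $\Lambda_T([0,u]\times[0,v])$ for all $u$ and $v$, and the claim follows.

\emph{Step 2: Poisson approximation.} Let $f(u,v,r)\ge0$ be continuous, bounded and zero for $r\le\delta$. Write $u(x)$ for the index of $x$. For $h(x)\le AT$, set
\[
G(x)=\sum_y\beta(\tau(x,y))\Big(1-e^{-f(u(y)/T^2,\ u(x)/T^2,\ \tau(x,y)/T)}\Big),
\]
where $y$ runs over the points left of $x$ at the same height, and set $G(x)=0$ for $h(x)>AT$. Let $\pi_x=G(x)/(\alpha_c+K(x))$. By \eqref{cause}, on $\{H\le AT\}$ the conditional Laplace functional at $f$ of the triples $(u/T^2,v/T^2,r/T)$, given $\T$, is $\prod_{\text{tips}}(1-\pi_x)$.

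Since the fate of a point depends only on what lies to its left, the backbone can be generated in depth-first order. The current lineage then ends at rate $\alpha_c+K(x)$, and $G(x)$ is predictable. So $\sum_{\text{tips}}\pi_x-\int G\,d\lambda$ is the terminal value of a martingale. Its second moment is
\[
\E\sum_{\text{tips}}\pi_x^2=\E\int\frac{G^2}{\alpha_c+K}\,d\lambda\le\frac{\beta(\delta T)^2}{\alpha_c}\int_0^{AT}\E Z_t^3\,dt=O(T^{-3}).
\]
Under $\P_T$, it follows that $\prod_{\text{tips}}(1-\pi_x)-\exp(-\int G\,d\lambda)\to0$ in probability.

Write $r=X_T(u)-\inf_{[u,v]}X_T$, and similarly for $T=\infty$. On $\{H\le AT\}$, we have
\[
\int G\,d\lambda=\int_{u<v}T^3\beta(Tr)\,(1-e^{-f})\,d\Lambda_T.
\]
By Step~1 and the uniform convergence of $X_T$, the right-hand side converges in probability to $\int_{u<v}b\,r^{-3}(1-e^{-f})\,d\Lambda_\infty$. Letting $A\to\infty$, we conclude that the triples converge to a Poisson process with intensity $b\,r^{-3}\Lambda_\infty$ on $\{u<v\}$.

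It remains to divide the indices by $M$ and the heights by $s=\sqrt{2M/\sigma}$. This multiplies the intensity by $s^{-3}\cdot s\,(M/s)^2=\sigma^2/4$.
\end{proof}

\subsection{Ancestral distances}

Genetic material is only transmitted forward in time, which suggests a second way to measure distances \cite{BD}. Say that $z$ is a \emph{network ancestor} of $x$ if some path from $z$ to $x$ in $\G$ has nondecreasing height. Set
\[
d_{\mathrm{anc}}(x,y)=h(x)+h(y)-2\max\{h(z):z\text{ is a network ancestor of both }x\text{ and }y\}.
\]

\begin{theorem}\label{thmAnc}
Assume only \eqref{A}. Conditional on $L>n$, let $x$ and $y$ be sampled independently from $\lambda/L$. Then
\[
\frac{d_\T(x,y)-d_{\mathrm{anc}}(x,y)}{\sqrt n}\longrightarrow0\quad\text{in probability.}
\]
Hence the rescaled ancestral distances between any fixed number of sampled points converge to the distances between independent uniform points of the CRT.
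\end{theorem}

\begin{proof}
Call $x_0$ \emph{bad} if some path going down from $x_0$ in $\G$ uses a hybridization of span greater than $\delta T$. If neither $x$ nor $y$ is bad, Lemma~\ref{lemSpan} gives $0\le d_\T(x,y)-d_{\mathrm{anc}}(x,y)\le2\delta T$. So it suffices to show that a sampled point is unlikely to be bad.

A \emph{chain} from $x_0$ is a sequence of tips $x_1,\dots,x_k$ such that each $x_i$ is absorbed, with span $r_i$ say, by a backbone ancestor of $x_{i-1}$ at distance at most $r_{i-1}$ from $x_{i-1}$. Here $r_0=h(x_0)$.

If $x_0$ is bad, then some chain from $x_0$ has $r_k>\delta T$. To see this, list the hybridizations used by the downward path, up to the first one of span greater than $\delta T$. If $x_i$ is absorbed more than $r_{i-1}$ below $x_{i-1}$, then the absorbing point is also a backbone ancestor of $x_{i-2}$, and $x_{i-1}$ can be deleted from the list.

Let
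\[
R_k=\E\int\1_{\{h(x_0)\le AT\}}\sum_{\text{chains of length }k}r_k\ \lambda(dx_0),
\]
so that $R_0\le V(AT)^2$. The points of a chain are ordered from left to right, so the measure of the chains ending at a given tip $x_k$ is left-measurable. By Lemma~\ref{lemSpine}(ii), each unit of length of the ancestral line of $x_k$ absorbs on average at most $V\beta(r)\,dr$ tips with span in $dr$. Therefore $R_{k+1}\le V\eps R_k$, with $V\eps<1$, and
\[
\E\,\lambda\big(\{x_0\text{ bad},\ h(x_0)\le AT\}\big)\le VB(\delta T)\sum_{k\ge0}R_k\le CT^2B(\delta T).
\]
Under $\P_T$, a sampled point is thus bad with probability at most $\P_T(H>AT)+CT\,B(\delta T)$. Since $tB(t)\le\int_t^\infty s\beta(s)\,ds\to0$, letting $T\to\infty$ and then $A\to\infty$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36:107--143, 1984.

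\bibitem{Ald} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21:248--289, 1993.

\bibitem{BP} M.~Ba and \'E.~Pardoux. Branching processes with competition and generalized Ray--Knight theorem. arXiv:1304.0710.

\bibitem{Bie} F.~Bienvenu. Mathematically tractable models of random phylogenetic networks: an overview of some recent developments. arXiv:2410.13574.

\bibitem{BD} F.~Bienvenu and J.-J. Duchamps. A branching process with coalescence to model random phylogenetic networks. arXiv:2211.02407.

\bibitem{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Related Fields} 185, 2023.

\bibitem{FS} F.~Foutel-Rodier and E.~Schertzer. Convergence of genealogies through spinal decomposition with an application to population genetics. \emph{Probab. Theory Related Fields} 187, 2023.

\bibitem{HP} E.~Horton and E.~Powell. Convergence to the Brownian CRT for critical branching Markov processes. arXiv:2601.05906.

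\bibitem{Hut} T.~Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. arXiv:2106.06400.

\bibitem{JL} R.~Janssen and P.~Liu. Comparing the topology of phylogenetic network generators. arXiv:2106.06727.

\bibitem{JSH} J.~A. Justison, C.~Sol\'is-Lemus and T.~A. Heath. SiPhyNetwork: an R package for simulating phylogenetic networks. \emph{Methods Ecol. Evol.} 14, 2023.

\bibitem{KN} G.~Kozma and A.~Nachmias. The Alexander--Orbach conjecture holds in high dimensions. \emph{Invent. Math.} 178:635--654, 2009.

\bibitem{LS} A.~Lasota and T.~Szarek. Lower bound technique in the theory of a stochastic differential equation. \emph{J. Differential Equations} 231:513--533, 2006.

\bibitem{LPW} V.~Le, \'E.~Pardoux and A.~Wakolbinger. ``Trees under attack'': a Ray--Knight representation of Feller's branching diffusion with logistic growth. \emph{Probab. Theory Related Fields} 155:583--619, 2013.

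\bibitem{LG93} J.-F. Le~Gall. The uniform random tree in a Brownian excursion. \emph{Probab. Theory Related Fields} 96:369--383, 1993.

\bibitem{LG05} J.-F. Le~Gall. Random trees and applications. \emph{Probab. Surv.} 2:245--311, 2005.

\bibitem{Stu} B.~Stufler. A branching process approach to level-$k$ phylogenetic networks. \emph{Random Structures Algorithms} 61:397--421, 2022.

\end{thebibliography}

\end{document}
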